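\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\pp}{\mathbb P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\fie}{\varphi}
\DeclareMathOperator{\Pic}{Pic}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}
\title{The degree of the bicanonical map \\ for $p_g=0$ and $K^2\ge7$:
a short proof\thanks{2020 Mathematics Subject Classification: 14J29, 14E05}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Mendes Lopes and Pardini, the bicanonical map of a minimal
surface of general type with $p_g=0$ is birational when $K^2=9$ and has degree
at most $2$ when $K^2=7$ or $8$. We give a simpler proof. One application of
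the vanishing theorem for $\Q$-divisors deals with the three values of $K^2$,
leaving only the case of a quadruple cover of a quadric, which is excluded by
an Euler number count. No analysis of branch curves and no classification of
genus $2$ pencils is required.
\end{abstract}

\section{Introduction}

On a surface of general type with $p_g=0$ the first nonempty pluricanonical
system is $|2K|$, and the degree of the associated map is one of the basic
invariants used in classifying these surfaces. This degree is $4$ for the
Burniat surfaces with $K^2=6$. For larger $K^2$, Mendes Lopes and Pardini
\cite{MP1} proved the following theorem, and showed by examples that it cannot
be improved.

\begin{thm}\label{main}
Let $\fie$ be the bicanonical map of a minimal complex surface $S$ of general
type with $p_g(S)=0$.
\begin{enumerate}
\item If $K_S^2=9$, then $\deg\fie=1$.
\item If $K_S^2=7$ or $8$, then $\deg\fie\le2$.
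\end{enumerate}
\end{thm}

The main work is in (ii), where one has to show that $\fie$ is not a quadruple
cover of a del Pezzo surface. The only proof known to us is the original one
(see also the survey \cite{MP3}). For $K_S^2=7$ it classifies the possible
pullbacks of a line of the del Pezzo surface, taking into account their
components, their multiplicities and the $-2$-curves of $S$. Four double covers
$Y\to S$ are then constructed, two for each value of $K_S^2$, and each is shown
to violate the inequality $K_Y^2\ge16(q(Y)-1)$ of \cite[Corollary~2.2]{MP2}.
That inequality rests on a theorem of De Franchis, on the Arakelov--Beauville
inequality, and on Xiao's theorem \cite{xiao} that there is no genus $2$ pencil
when $p_g=0$ and $K^2\ge3$. For (i), a second proof was found by Di Brino and
Di Cerbo \cite[\S3]{DD}. They combine Reider's theorem with the remark that, by
Kodaira vanishing, four times an ample generator has only three sections.

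Our observation is that a count of this kind also works for $K_S^2=7,8$. Suppose
that the del Pezzo surface is the plane blown up at one or two points. The
conics through these points give at least four independent sections of a line
bundle on $S$, whereas Kawamata--Viehweg vanishing allows at most three
(Lemma~\ref{conics}). Rounding takes care of any multiple components, so we
never need to know what the pullback of a curve looks like.

There remains the case of a quadric. Here we use the same \'etale double cover
as \cite{MP1}, and De Franchis' argument as presented in \cite[\S2]{MP2}, where
the resulting double fibres are also noted. We conclude by parity and Euler
numbers, so that neither Xiao's theorem nor the Arakelov--Beauville inequality
is needed. The reduction to a del Pezzo surface is also taken from \cite{MP1},
and for $K_S^2=9$ our argument specializes to that of \cite{DD}.

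Section~\ref{bounds} contains the two bounds on numbers of sections, and
Section~\ref{proof} deduces the theorem from them.

\paragraph{Notations and conventions} Varieties are projective over $\C$. We
write $\equiv$ for linear and $\sim$ for numerical equivalence. Throughout, $S$
is a minimal surface of general type with $p_g(S)=0$ and $K^2\ge7$, where
$K=K_S$. Thus $K$ is nef, $q(S)=0$, $\chi(\Oh_S)=1$ and $h^0(2K)=K^2+1$, and
Noether's formula gives $c_2(S)=12-K^2$ and $b_2(S)=10-K^2$.

\section{Two bounds on linear systems}\label{bounds}

We use the Kawamata--Viehweg theorem in the form valid on surfaces, where no
normal crossing hypothesis is needed (\cite[Theorem~5.1]{sakai}; see also
\cite[6.2 and 6.6]{laz}).

\begin{thm}[Vanishing]\label{KV}
If $N$ is a nef $\Q$-divisor with $N^2>0$ on a smooth surface $V$, then
$H^i(V,K_V+\lceil N\rceil)=0$ for $i>0$.
\end{thm}

\begin{lem}\label{conics}
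Let $L$ be a nef divisor on $S$ with $L^2=4$ and $KL=6$, and let $E\ge0$ be a
divisor with $E\sim3L-2K$. Then $h^0(2L-E)\le3$.
\end{lem}

\begin{proof}
We have $LE=0$ and $KE=18-2K^2\le4$. Put $D=\lfloor\frac12E\rfloor$. Since
$0\le2D\le E$ and $L$, $K$ are nef, $LD=0$ and $KD\le2$. By the index theorem
either $D=0$ or $D^2<0$, so in any case $D^2+KD\le1$.

The $\Q$-divisor $N=2L-K-\frac12E$ satisfies $N\sim\frac12L$ and
$K+\lceil N\rceil=2L-D$. Hence Theorem~\ref{KV} and Riemann--Roch give
\begin{equation}\label{count}
h^0(2L-E)\le h^0(2L-D)=\chi(2L-D)=3+\tfrac12(D^2+KD),
\end{equation}
and the right hand side is less than $4$.
\end{proof}

For the second bound, recall two classical facts on a smooth surface $Y$. If the
Albanese image of $Y$ is a curve, then this curve is smooth of genus $q(Y)$ and
the fibres are connected \cite[V.15]{beauville}. If $Y$ is fibred in curves of
genus $g$ over a curve of genus $b$, then \cite[X.10]{beauville}
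\begin{equation}\label{euler}
c_2(Y)\ge4(g-1)(b-1).
\end{equation}

\begin{lem}\label{half}
If $A$ is a divisor on $S$ with $2A\equiv2K$, then $h^0(A)\le3$.
\end{lem}

\begin{proof}
Suppose that $h^0(A)\ge4$. Since $p_g(S)=0$, the class $A-K$ has order exactly
$2$. It defines a connected \'etale double cover $\pi\colon Y\to S$, with
involution $\sigma$. We have $\chi(\Oh_Y)=2$ and $p_g(Y)=h^0(A)\ge4$, so
$q(Y)\ge3$.

As $q(S)=0$, $\sigma$ acts as $-1$ on $H^0(\Omega^1_Y)$. The wedge product of two
$1$-forms is then invariant, hence zero because $p_g(S)=0$. So the Albanese map
is a fibration $Y\to B$ over a curve of genus $b=q(Y)\ge3$. Its fibres have genus
$g\ge2$, since $Y$ is of general type.

The involution induced by $\sigma$ on $B$ has no nonzero invariant $1$-form, so
its quotient is $\pp^1$ and it has a fixed point. The fibre over this point is a
$\sigma$-invariant divisor, hence of the form $\pi^*G$. Since $G^2=0$, the number
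$g-1=KG$ is even, and so $g\ge3$. Now \eqref{euler} gives $c_2(Y)\ge16$, whereas
$c_2(Y)=2(12-K^2)\le10$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We need the following case of Reider's theorem (\cite{reider}; see also
\cite[Theorem~2.1]{BS}).

\begin{thm}[Reider]\label{reider}
On a minimal surface of general type with $K^2\ge5$, the system $|2K|$ is base
point free. If $K^2\ge9$, two distinct points that are not separated by $|2K|$
lie on an effective divisor $C$ with $KC-2\le C^2<\frac12KC<2$.
\end{thm}

In particular $\fie$ is a morphism, and since $K^2>0$ its image $\Sigma$ is a
surface.

\subsection{The cases $K^2=7$ and $K^2=8$}

Put $n=K^2$. We have $\deg\fie\cdot\deg\Sigma=4n$, and $\deg\Sigma\ge n-1$ because
$\Sigma$ spans $\pp^n$. Hence $\deg\fie$ is $1$, $2$ or $4$. We assume that
$\deg\fie=4$, so that $\deg\Sigma=n$, and look for a contradiction.

Let $T$ be the normalization of $\Sigma$, let $\psi\colon S\to T$ be the morphism
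induced by $\fie$, and let $\nu\colon X\to T$ be the minimal resolution. Write
$H$ for the pullback to $X$ of the hyperplane class. For a line bundle $M$ on
$T$, normality gives $\nu_*\nu^*M=M$. Thus $\nu^*M$ determines $M$, and
\begin{equation}\label{transfer}
h^0(S,\psi^*M)\ge h^0(T,M)=h^0(X,\nu^*M).
\end{equation}
We say that $\nu^*M$ \emph{descends}, and that $\psi^*M$ \emph{corresponds} to it.
For instance, $2K$ corresponds to $H$. The correspondence is additive and
multiplies intersection numbers by $4$. A base point free class on $X$ descends
if it has degree $0$ on every curve $\theta$ with $H\theta=0$, because the morphism
it defines then factors through $T$.

The next lemma is part of the classification of surfaces of degree $n$ in $\pp^n$
\cite[Theorem~8]{nagata}. We include the standard argument for completeness.

\begin{lem}\label{delpezzo}
$H\equiv-K_X$, and $X$ is $\F_0$, $\F_2$ or the blowup of $\pp^2$ at $9-n$ points,
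possibly infinitely near.
\end{lem}

\begin{proof}
Since $S$ dominates $X$, we have $q(X)=0$, and $h^0(H)=n+1$ by \eqref{transfer}.
On a general curve $\Gamma\in|H|$ the bundle $H|_\Gamma$ therefore has degree $n$
and $h^0=n$. It is nonspecial by Clifford's theorem, so $\Gamma$ has genus $1$. By
adjunction and $q(X)=0$ there is a divisor $Z\in|K_X+H|$, and $HZ=0$. Thus $Z$ is
contracted by $\nu$, and $Z^2=K_XZ\ge0$ because $\nu$ is minimal. By the index
theorem, $Z=0$. So $-K_X$ is nef with $K_X^2=n>0$, and the surfaces with this
property are among those listed \cite[\S8.1]{dolgachev}.
\end{proof}

Suppose first that $X$ is $\F_0$ or $\F_2$. Then $H\equiv2a$, where $|a|$ is the
free system that maps $X$ onto a quadric of $\pp^3$. The class $a$ descends, and
the corresponding class $A$ on $S$ satisfies $2A\equiv2K$ and $h^0(A)\ge4$. This
contradicts Lemma~\ref{half}.

Suppose now that $X$ is the blowup of $\pp^2$ at $r=9-n\le2$ points. Then
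$H\equiv3l-e$, where $l$ is the pullback of a line and $e$ is the sum of the $r$
total exceptional divisors. If $\theta$ is the strict transform of an irreducible
plane curve of degree $d$, its multiplicity at each of the points is at most $d$,
so $H\theta\ge3d-rd>0$. Hence $l$ descends, and so does $e\equiv3l-H$.

The class $L$ corresponding to $l$ is nef, with $L^2=4$ and $2KL=4Hl=12$.
Applying \eqref{transfer} to $e$, we find an effective divisor $E\equiv3L-2K$.
Applying it to the conics through the $r$ points, we find
\[
h^0(S,2L-E)\ge h^0(X,2l-e)\ge6-r\ge4 .
\]
This contradicts Lemma~\ref{conics}, and (ii) is proved.

\subsection{The case $K^2=9$}

Here we follow \cite{DD}. If $\fie$ is not birational, the divisors $C$ of
Theorem~\ref{reider} cover a dense open subset of $S$, so there are uncountably
many of them. Since $b_2(S)=1$, each has $C^2>0$. Reider's inequalities then force
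$C^2=1$ and $KC=3$, that is, $K\sim3C$.

As $q(S)=0$, the group $\Pic S$ is countable, so one of these divisors has two
independent sections $s,t$. The five monomials $s^it^{4-i}$ show that
$h^0(4C)\ge5$. This contradicts Lemma~\ref{conics} with $L=2C$ and $E=0$, and (i)
is proved. \qed

\begin{ex}
The count \eqref{count} shows why the argument stops at $K^2=7$. The bicanonical
map of a Burniat surface with $K^2=6$ is a $\Z_2^2$-cover of the plane blown up at
three points, and the three exceptional curves lie in the branch locus
\cite[\S3]{MP2}. So $E=2D$ with $D^2=-3$ and $KD=3$, and the right hand side of
\eqref{count} equals $3$. This is exactly the number of independent conics through
the three points.
\end{ex}

\end{document}
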